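\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\EE{\mathbb E}
\def\FF{\mathcal F}
\def\KK{\mathcal K}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\Ev{\mathcal E}
\def\dd{\mathrm d}
\def\dt{\,\mathrm dt}
\def\dx{\,\mathrm dx}
\def\dW{\,\mathrm dW}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\mph{\overline{\varphi}}
\def\Do{\mathrm{do}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Well-posedness, extinction and coexistence for the stochastic Cahn--Hilliard equation with singular potentials and non-conservative noise}
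\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cahn--Hilliard equation with constant mobility, a source term, and a multiplicative noise that vanishes at the pure phases but does not conserve mass. For the logarithmic and the double obstacle potential we prove global existence and pathwise uniqueness of probabilistically strong solutions in up to three dimensions, with no restriction on the strength of the noise. Earlier well-posedness results for these potentials needed a conservative noise. For the logarithmic potential we then determine the fate of the two phases. Each pure phase has an explicit growth exponent, which involves only spatial averages of the linearised source and noise. If one noise mode has a sign, a phase dies out with positive probability if and only if the corresponding exponent is negative, and its mass is then asymptotic to a geometric Brownian motion. A stationary distribution on the mixed states exists if and only if both exponents are positive.
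\end{abstract}

\section{Introduction}
Thermal fluctuations in a binary alloy only redistribute mass. In phase field models for tumours and other populations it is the rates of growth and death that fluctuate, and so the noise creates and destroys mass, see for instance \cite{ORS}. For a bounded domain $\Omega\subset\R^d$, $d\le3$, with boundary $\Sigma$ and outer unit normal $\mathbf n$, we consider
\begin{subequations}\label{SCH}
\begin{alignat}{2}
\label{SCH1}\dd\ph&=\big(\Delta\mu+f(x,\ph)\big)\dt+\sum_{k\ge1}g_k(x,\ph)\dW_k&&\quad\text{in }\Omega\times(0,\infty),\\
\label{SCH2}\mu&=-\Delta\ph+\psi'(\ph)&&\quad\text{in }\Omega\times(0,\infty),\\
\partial_{\mathbf n}\ph&=\partial_{\mathbf n}\mu=0&&\quad\text{on }\Sigma\times(0,\infty),\\
\ph(0)&=\ph_0&&\quad\text{in }\Omega.
\end{alignat}
\end{subequations}
Here $\ph$ is the difference of the volume fractions of two species, $\mu$ is the chemical potential, $f$ is a source term and the $W_k$ are independent Brownian motions. To keep $\ph$ in $[-1,1]$ one takes for $\psi$ the logarithmic potential
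\[
\psi_{\log}(r)=\frac\theta2\big((1+r)\log(1+r)+(1-r)\log(1-r)\big)+\frac{\theta_c}2(1-r^2)
\]
or the double obstacle potential \cite{BE}
\[
\psi_{\Do}(r)=\mathbb I_{[-1,1]}(r)+\frac{\theta_c}2(1-r^2).
\]

The stochastic Cahn--Hilliard equation is well understood for polynomial potentials \cite{DD,EM}, and more generally for potentials that are finite on the whole real line \cite{S18}. For $\psi_{\log}$ and $\psi_{\Do}$ the theory rests on conservation of mass. Debussche and Zambotti \cite{DZ} and Debussche and Gouden\`ege \cite{DG} treat conservative additive noise in one dimension, with reflection measures. The result closest to ours is that of Di Primio, Grasselli and Scarpa \cite{DGS}, who prove well-posedness in up to three dimensions for the logarithmic potential and a conservative multiplicative noise. The recent work \cite{BM} also assumes conservative noise. Without conservation, martingale solutions are known for a degenerate mobility \cite{S21}, where the chemical potential drops out of the weak formulation. In \cite{BNM} the loss of mass conservation is named as an obstacle to controlling the chemical potential, and singular potentials are deferred. As far as we know, both existence and uniqueness for \eqref{SCH} with a singular potential have remained open.

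The difficulty lies in the spatial mean $\mph$. Estimates for the mean of $\mu$ degenerate as $\mph$ approaches $\pm1$, and $\mph$ is now driven by the noise. Some structure is necessary: if $f=0$ and the noise is additive with non-zero mean, then $\mph$ is a Brownian motion, it leaves $[-1,1]$, and there is no global solution.

For deterministic sources, this difficulty was overcome by Ebenbeck and Lam \cite{EL}, building on Garcke, Lam and Styles \cite{GLS}. Their idea is to impose conditions on the source at $\ph=\pm1$, and to use them twice. First, the product of the source with the approximations of $\psi'$ is bounded above, so the energy estimate closes with no information on the mean of $\mu$. Second, $\mph$ cannot reach $\pm1$. The mean of $\mu$ is recovered afterwards from a pointwise inequality with a sharp constant.

Our first contribution is to carry this idea over to \eqref{SCH} (Theorem \ref{thm:wp}). We treat the $g_k$ like the proliferation coefficients in \cite{EL} and ask them to vanish at $\pm1$. That such a degeneracy tames the It\^o correction is known from \cite{Ber,S21}. The confinement argument of \cite{EL} differentiates $\mph$ at a contact time, which is impossible for a semimartingale. We show instead that $1\pm\mph$ is bounded below by a stochastic exponential. Pathwise uniqueness needs a further ingredient, because two solutions have different means and the usual $(H^1)^*$-estimate leaves a singular term with no sign. The same term appears for deterministic sources, see \cite{GSS}. We remove the difference of the means with a random weight carried by the diffuse interface. Test functions supported in the interface were used by Blowey and Elliott \cite{BE} to determine the mean of $\mu$. Our weight moves with the solution, and we compute its It\^o differential.

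Our second contribution concerns a question that has no counterpart for conservative noise, namely whether both species survive. Suppose that $f(\cdot,-1)=0$ and set
\[
\Lambda_-=\ov{\partial_rf(\cdot,-1)}-\frac12\sum_k\Big(\,\ov{\partial_rg_k(\cdot,-1)}\,\Big)^2,
\]
with $\Lambda_+$ defined likewise at $+1$. For the logarithmic potential, the signs of these two numbers decide between extinction and coexistence (Theorems \ref{thm:ext} and \ref{thm:class}). Criteria in terms of invasion rates are familiar for finite systems of stochastic differential equations \cite{HN,SBA}. With spatial structure such a rate is a Lyapunov exponent and is rarely explicit. For finitely many patches, an expression like $\Lambda_-$ arises in the limit of infinitely fast dispersal \cite{ERSS}. For \eqref{SCH} the formula is exact for all $\theta,\theta_c>0$ and every domain. The reason is that a rare species of density $\rho$ diffuses like $\Delta\log\rho$, and so it mixes faster as its mass decreases. We make this rigorous with a perturbed Lyapunov function in the spirit of \cite{BP}, whose corrector is a weighted $(H^1)^*$-norm (Proposition \ref{prop:corr}).

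Section \ref{sec:main} contains some preliminary lemmas and the main results. Theorems \ref{thm:wp}, \ref{thm:ext} and \ref{thm:class} are proved in Sections \ref{sec:wp}, \ref{sec:ext} and \ref{sec:class}, and the preliminary lemmas in Section \ref{sec:aux}.

\section{Main results}\label{sec:main}
\subsection{Notation and preliminaries}
The $W_k$ are independent standard Brownian motions with respect to a complete, right-continuous filtration $(\FF_t)$ on a probability space with measure $\PP$. If $Z$ is a real It\^o process, we write
\[
\dd Z=\LL Z\dt+\sum_kz_k\dW_k,
\]
and call $\LL Z$ its drift and $(z_k)\in\ell^2$ its diffusion.

We normalise Lebesgue measure so that $\Omega$ has measure one, and put $\ov h=\int_\Omega h\dx$. The norm and inner product of $L^2=L^2(\Omega)$ are $\norm\cdot$ and $(\cdot,\cdot)$, and $H^2_n=\{z\in H^2:\partial_{\mathbf n}z=0\text{ on }\Sigma\}$. On $H^1$ the symbol $\Delta$ denotes the weak Neumann Laplacian. For $h\in L^2$ let $\NN h\in H^2_n$ be the solution of $-\Delta\NN h=h-\ov h$ with zero mean, and let $\norm h_*=\norm{\nabla\NN h}$. Then $\norm h_*+|\ov h|$ is equivalent to $\norm h_{(H^1)^*}$, and since $d\le3$,
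\begin{equation}\label{basic}
\norm{\NN h}_{H^2}\le C\norm h,\qquad\norm h_*\le C\norm h_{L^{6/5}},\qquad\norm{h-\ov h}^2\le\norm h_*\norm{\nabla h},
\end{equation}
the last inequality being for $h\in H^1$. The set of mixed states is
\[
\KK=\{z\in H^1:\ |z|\le1\text{ a.e.\ in }\Omega,\ |\ov z|<1\},
\]
and we equip it with the metric of $(H^1)^*$. We often omit the arguments of $f$ and $g_k$.

Three lemmas will be used. The first is a special case of the variational theory of stochastic evolution equations.

\begin{lem}[{\cite[Thms.~4.2.4, 4.2.5]{LR}}]\label{lem:var}
Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal A:\mathcal V\to\mathcal V^*$ and $\mathcal B:\mathcal H\to\ell^2(\mathcal H)$ be Lipschitz, with
\[
\inn{\mathcal Ay-\mathcal Az}{y-z}\ge c\norm{y-z}_{\mathcal V}^2-C\norm{y-z}_{\mathcal H}^2
\]
for some $c>0$. Let $F$ and $G$ be progressively measurable and square integrable with respect to $\PP\otimes\dd t$, with values in $\mathcal V^*$ and $\ell^2(\mathcal H)$. Then, for each initial value in $\mathcal H$, the equation
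\[
\dd z+\mathcal Az\dt=F\dt+\sum_k(\mathcal B_kz+G_k)\dW_k
\]
has a unique adapted solution in $L^2(\PP;C([0,T];\mathcal H)\cap L^2(0,T;\mathcal V))$, and It\^o's formula holds for $\norm z_{\mathcal H}^2$.
\end{lem}

The second collects two further It\^o formulae.

\begin{lem}\label{lem:ito}
Let $z$, $A$ and $(B_k)$ be progressively measurable, with paths in $C([0,T];L^2)$, $L^2(0,T;(H^2_n)^*)$ and $L^2(0,T;\ell^2(L^2))$. Suppose that $\dd z=A\dt+\sum_kB_k\dW_k$ holds when tested with any element of $H^2_n$. Then
\begin{equation}\label{ito1}
\dd\norm z_*^2=\Big(2\inn A{\NN z}+\sum_k\norm{B_k}_*^2\Big)\dt+2\sum_k(B_k,\NN z)\dW_k.
\end{equation}
Suppose in addition that $z$ and $A$ have paths in $L^2(0,T;H^1)$ and $L^2(0,T;(H^1)^*)$. Then, for $\zeta\in H^2_n$ and $\Phi\in C^2(\R)$ with $\Phi''$ bounded,
\begin{equation}\label{ito2}
\dd(\Phi(z),\zeta)=\Big(\inn A{\Phi'(z)\zeta}+\frac12\sum_k\int_\Omega\Phi''(z)B_k^2\zeta\dx\Big)\dt+\sum_k(B_k,\Phi'(z)\zeta)\dW_k.
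\end{equation}
\end{lem}

The third says that a mixed state has a diffuse interface of definite size.

\begin{lem}\label{lem:int}
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item For $z\in\KK$ let $I(z)=\int_\Omega(1-z^2)\dx$. Then
\begin{equation}\label{interface}
1-\ov z^{\,2}\le C\,I(z)^{1/2}\big(1+\norm{\nabla z}\big).
\end{equation}
\item Let $R\ge1$, and let $q\in C^\infty(\R;[0,1])$ be positive exactly on $\{|r|<1-\frac1{2R}\}$. There is $c_R>0$ such that $\ov{q(z)}\ge c_R$ for all $z\in H^1$ with $\norm{\nabla z}\le R$ and $|\ov z|\le1-\frac1R$.
\end{enumerate}
\end{lem}

\subsection{The initial value problem}
We make the following assumptions throughout.
\begin{enumerate}[label=$(\mathrm{A\arabic*})$,ref=$\mathrm{A\arabic*}$]
\item\label{A1} $\Omega\subset\R^d$, $d\le3$, is a bounded domain with $C^3$-boundary, and $\theta,\theta_c>0$.
\item\label{A2} The function $f:\Omega\times[-1,1]\to\R$ is bounded, measurable and $L$-Lipschitz in its second argument, and $f(x,1)\le0\le f(x,-1)$.
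\item\label{A3} Each $g_k:\ov\Omega\times[-1,1]\to\R$ is $L_k$-Lipschitz, $\sum_kL_k^2<\infty$, and $g_k(x,\pm1)=0$.
\end{enumerate}
Let $\beta$ be the subdifferential of the convex part of $\psi$. Thus $\beta(r)=\theta\artanh r$ on $(-1,1)$ for $\psi_{\log}$, and $\beta=\partial\mathbb I_{[-1,1]}$ for $\psi_{\Do}$.

\begin{defn}\label{defn}
Let $\ph_0$ be $\FF_0$-measurable with values in $\KK$. A progressively measurable triple $(\ph,\mu,\xi)$ is a solution to \eqref{SCH} if the following hold almost surely:
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item for every $T>0$,
\begin{gather*}
\ph\in C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2_n),\\
\mu\in L^2(0,T;H^1),\qquad\xi\in L^2(0,T;L^2);
\end{gather*}
\item $\xi\in\beta(\ph)$ and $\mu=-\Delta\ph+\xi-\theta_c\ph$ a.e.\ in $\Omega\times(0,\infty)$;
\item for all $t\ge0$, as an identity in $(H^1)^*$,
\[
\ph(t)=\ph_0+\int_0^t\big(\Delta\mu+f(\cdot,\ph)\big)\,\dd s+\sum_k\int_0^tg_k(\cdot,\ph)\dW_k.
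\]
\end{enumerate}
\end{defn}

Property (b) implies $|\ph|\le1$ a.e., and $|\ph|<1$ a.e.\ for the logarithmic potential.

\begin{thm}\label{thm:wp}
Suppose \eqref{A1}--\eqref{A3} hold, and let $\psi=\psi_{\log}$ or $\psi=\psi_{\Do}$. For every $\ph_0\in\KK$ there is a unique solution to \eqref{SCH} on the given stochastic basis. For all $T>0$ and $1\le p<\infty$,
\begin{equation}\label{moments}
\EE\bigg[\Big(\sup_{t\le T}\norm{\ph}_{H^1}+\sup_{t\le T}\frac1{1-|\mph|}+\int_0^T\norm\ph_{H^2}^2+\norm\mu_{H^1}^2+\norm\xi^2\dt\Big)^p\bigg]<\infty.
\end{equation}
If $\ph_0^n\to\ph_0$ in $\KK$, then the corresponding solutions $\ph^n$ converge to $\ph$ in probability in $C([0,T];(H^1)^*)$. The solutions form a Markov process on $\KK$ whose transition semigroup preserves bounded continuous functions.
\end{thm}

\subsection{Extinction}
The distance of $\ph$ from the pure phase $\pm1$, and the event that this phase takes over, are
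\[
m_\pm(t)=\norm{\ph(t)\mp1}_{L^1}=1\mp\mph(t),\qquad\Ev_\pm=\Big\{\lim_{t\to\infty}m_\pm(t)=0\Big\}.
\]
In order to linearise the coefficients we assume the following.
\begin{enumerate}[label=$(\mathrm{B\arabic*})$,ref=$\mathrm{B\arabic*}$]
\item\label{B1} The derivatives $\partial_rf$ and $\partial_rg_k$ exist and are Lipschitz in $r$, with constants $L$ and $L_k$.
\end{enumerate}
We define the numbers $a_\pm=\ov{\partial_rf(\cdot,\pm1)}$ and $b_{\pm,k}=\ov{\partial_rg_k(\cdot,\pm1)}$, the vectors $b_\pm=(b_{\pm,k})_k\in\ell^2$, and the exponents
\begin{equation}\label{Lambda}
\Lambda_\pm=\begin{cases}a_\pm-\frac12|b_\pm|^2&\text{if }f(\cdot,\pm1)=0\text{ a.e.\ in }\Omega,\\+\infty&\text{otherwise}.\end{cases}
\end{equation}

\begin{thm}\label{thm:ext}
Suppose \eqref{A1}--\eqref{A3} and \eqref{B1} hold, $\psi=\psi_{\log}$ and $\ph_0\in\KK$. The following assertions hold for either choice of sign.
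\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item If $\Lambda_\pm>0$, then $\sup_{t\ge0}\EE[m_\pm(t)^{-p}]<\infty$ for some $p>0$, and $\PP(\Ev_\pm)=0$.
\item If $\Lambda_\pm=0$ and $b_\pm\ne0$, then $\PP(\Ev_\pm)=0$.
\item If $\Lambda_\pm<0$, then there are $p,C>0$, independent of $\ph_0$, such that
\begin{equation}\label{local}
\PP(\Ev_\pm\mid\FF_s)\ge1-Cm_\pm(s)^p\quad\text{for all }s\ge0.
\end{equation}
Moreover, almost surely on $\Ev_\pm$,
\begin{equation}\label{gbm}
\lim_{t\to\infty}m_\pm(t)\exp\Big(-\Lambda_\pm t-\sum_kb_{\pm,k}W_k(t)\Big)\quad\text{exists in }(0,\infty).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The rate in \eqref{gbm} is due to the logarithm, and it is false for $\psi_{\Do}$. Let $g_k=0$, let $\theta_c$ be smaller than the first positive Neumann eigenvalue of $-\Delta$, and let $f(x,r)=a(x)(1+r)$ for $r\le0$. Take $a$ non-constant and uniformly close to $-1$. Then the largest eigenvalue $\lambda$ of $-\Delta^2-\theta_c\Delta+a$ is negative and has an eigenfunction $e$ uniformly close to $1$. Rayleigh's principle gives $\lambda>\ov a=\Lambda_-$. For small $\eps>0$ the function $-1+\eps\exp(\lambda t)e$ is a solution with $\xi=0$, and it decays at the rate $\lambda$.
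\end{rem}

\subsection{Fixation and coexistence}
The classification becomes global when one mode of the noise has a sign.
\begin{enumerate}[label=$(\mathrm{C\arabic*})$,ref=$\mathrm{C\arabic*}$]
\item\label{C1} There is $\gamma>0$ such that $g_1(x,r)\ge\gamma(1-r^2)$ on $\Omega\times[-1,1]$.
\end{enumerate}

\begin{thm}\label{thm:class}
Suppose \eqref{A1}--\eqref{A3}, \eqref{B1} and \eqref{C1} hold, $\psi=\psi_{\log}$ and $\ph_0\in\KK$.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item $\PP(\Ev_\pm)>0$ if and only if $\Lambda_\pm<0$. If $\min(\Lambda_-,\Lambda_+)<0$, then $\PP(\Ev_-)+\PP(\Ev_+)=1$.
\item There is an invariant probability measure on $\KK$ if and only if $\Lambda_->0$ and $\Lambda_+>0$. The ``if'' part does not need \eqref{C1}.
\item If $f=0$, then $\PP(\Ev_\pm)=\frac12(1\pm\ov{\ph_0})$. This also holds for $\psi_{\Do}$, and without \eqref{B1}.
\end{enumerate}
\end{thm}

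We do not address the uniqueness of the invariant measure.

\begin{ex}
Let $\{\ph=1\}$ be a tumour and $\{\ph=-1\}$ the host tissue. Proliferation at the interface with a fluctuating rate, together with apoptosis at a constant rate $A>0$, is described by
\[
f(x,r)=P(x)(1-r^2)-A(1+r),\qquad g_k(x,r)=s_k(x)(1-r^2),
\]
where $P$ is bounded, $\sum_k\norm{s_k}_{W^{1,\infty}}^2<\infty$ and $\min s_1>0$. Here $\Lambda_+=+\infty$. For the logarithmic potential, the tumour therefore disappears almost surely if
\[
2\ov P<A+2\sum_k\ov{s_k}^{\,2},
\]
and with probability zero otherwise. A stationary distribution on $\KK$ exists exactly when the reverse strict inequality holds. Noise modes with zero spatial mean have no effect on the threshold, however strong they are.
\end{ex}

\section{Proof of Theorem \ref{thm:wp} -- Well-posedness}\label{sec:wp}
We regularise $\beta$ and derive uniform estimates up to a stopping time. A single stability estimate then gives both the convergence of the approximations and uniqueness, so no change of probability space is needed.

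\subsection{Approximation potentials and their properties}
Let $0<\delta\le\delta_0:=\min(1,1/(8\theta_c))$. Put $\theta_\delta=\theta$ for $\psi_{\log}$ and $\theta_\delta=\delta$ for $\psi_{\Do}$. We define $\beta_\delta:\R\to\R$ as the inverse of
\[
s\mapsto\tanh(s/\theta_\delta)+\delta s.
\]
It is smooth and odd, with $0<\beta_\delta'\le1/\delta$. Let
\[
\hat\beta_\delta(r)=\int_0^r\beta_\delta(y)\,\dd y,\qquad\psi_\delta(r)=\hat\beta_\delta(r)+\frac{\theta_c}2(1-r^2),
\]
and write $\beta_0=\beta$. We extend $f$ and $g_k$ to $|r|>1$ by their values at the nearer of the points $\pm1$. By \eqref{A2} and \eqref{A3}, for all $r\in\R$,
\begin{equation}\label{sign}
-L(1+r)_+\le f(x,r)\le L(1-r)_+,\qquad|g_k(x,r)|\le L_k(1-|r|)_+.
\end{equation}

The estimates \eqref{P3} and \eqref{P4} below are our versions of the two key estimates of \cite{EL}.

\begin{prop}\label{prop:pot}
There is a constant $C$, independent of $\delta\in(0,\delta_0]$, such that
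\begin{subequations}
\begin{align}
\label{P1}&|\beta_\delta(r)|\le\theta_\delta\artanh|r|,\qquad\beta_\delta'(r)\le\theta_\delta(1-r^2)^{-1}&&\text{for }|r|<1,\\
\label{P2}&\psi_\delta(r)+2\theta_c\ge\tfrac1{4\delta}(|r|-1)_+^2+\tfrac{\theta_c}2r^2&&\text{for }r\in\R,\\
\label{P3}&f\beta_\delta\le C,\qquad|g_k\beta_\delta|\le CL_k,\qquad g_k^2\beta_\delta'\le CL_k^2&&\text{on }\Omega\times\R,\\
\label{P4}&r\beta_\delta(r)\ge|\beta_\delta(r)|-\theta_\delta&&\text{for }r\in\R.
\end{align}
\end{subequations}
Moreover, if $\delta,\delta'\in[0,\delta_0]$, $s\in\beta_\delta(r)$ and $s'\in\beta_{\delta'}(r')$, then
\begin{equation}\label{P5}
(s-s')(r-r')\ge-(\delta+\delta')\big(1+|s||s'|\big).
\end{equation}
\end{prop}

\begin{proof}
Let $s=\beta_\delta(r)$ and $y=\tanh(s/\theta_\delta)$, so that $r=y+\delta s$ and $|y|\le|r|$. Since $s=\theta_\delta\artanh y$ and $1/\beta_\delta'(r)=\delta+(1-y^2)/\theta_\delta$, we obtain \eqref{P1}.

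Next, $\delta|s|\ge(|r|-1)_+$, and so $\hat\beta_\delta(r)\ge\frac1{2\delta}(|r|-1)_+^2$. Half of this lower bound is at least $2\theta_c(|r|-1)_+^2\ge\theta_cr^2-2\theta_c$, which gives \eqref{P2}.

By \eqref{sign}, $f\beta_\delta\le L(1-|r|)_+|\beta_\delta|$. As $(1-|r|)\artanh|r|$ is bounded, all of \eqref{P3} follows from \eqref{sign} and \eqref{P1}. The inequality $x(1-\tanh x)\le1$ for $x\ge0$ yields $rs\ge ys\ge|s|-\theta_\delta$, which is \eqref{P4}.

For \eqref{P5} write $r=y+\delta s$ and $r'=y'+\delta's'$, where $|y|,|y'|\le1$. In the logarithmic case $(s-s')(y-y')\ge0$. In the obstacle case $sy\ge|s|-\delta$ and $s'y'\ge|s'|-\delta'$, also when $\delta$ or $\delta'$ is zero, and so $(s-s')(y-y')\ge-\delta-\delta'$. Finally, $(s-s')(\delta s-\delta's')\ge-(\delta+\delta')|s||s'|$.
\end{proof}

\subsection{Existence of approximate solutions}
Fix $\ph_0\in\KK$ and $T>0$. Since $\psi_\delta'$ is Lipschitz, Lemma \ref{lem:var} applies with $\mathcal V=H^2_n$, $\mathcal H=L^2$ and
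\[
\inn{\mathcal Az}\zeta=(\Delta z-\psi_\delta'(z),\Delta\zeta)-(f(\cdot,z),\zeta),\qquad\mathcal B_kz=g_k(\cdot,z).
\]
It yields a solution $\ph_\delta$ of \eqref{SCH} with $\psi_\delta$ in place of $\psi$. We have
\begin{equation}\label{gradg}
\norm{\nabla[g_k(\cdot,z)]}\le L_k(1+\norm{\nabla z})\quad\text{for }z\in H^1.
\end{equation}
Hence $F=\Delta\psi_\delta'(\ph_\delta)+f(\cdot,\ph_\delta)$ and $G=(g_k(\cdot,\ph_\delta))_k$ are square integrable with values in $(H^1)^*$ and $\ell^2(H^1)$. We apply Lemma \ref{lem:var} again, now to the linear equation with these data and $\mathcal A=\Delta^2$, in the triple
\[
\{z\in H^2_n:\Delta z\in H^1\}\subset H^1\subset(H^1)^*.
\]
By uniqueness for the linear equation in the first triple, its solution is $\ph_\delta$. So $\ph_\delta$ is continuous in $H^1$, It\^o's formula holds for $\norm{\nabla\ph_\delta}^2$, and with $\xi_\delta=\beta_\delta(\ph_\delta)$,
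\begin{equation}\label{mudelta}
\mu_\delta=-\Delta\ph_\delta+\xi_\delta-\theta_c\ph_\delta\in L^2(0,T;H^1)\quad\text{almost surely}.
\end{equation}

\subsection{Uniform estimates}\label{sec:unif}
In this subsection and the next we drop the index $\delta$ from the solution. Constants do not depend on $\delta$.

\paragraph{Energy estimate.} Let
\[
E=1+2\theta_c+\frac12\norm{\nabla\ph}^2+\int_\Omega\psi_\delta(\ph)\dx.
\]
By \eqref{P1}, $E(0)$ is bounded uniformly in $\delta$. By \eqref{P2},
\begin{equation}\label{coercive}
E\ge1+\frac12\norm{\nabla\ph}^2+\frac{\theta_c}2\norm\ph^2+\frac1{4\delta}\norm{(|\ph|-1)_+}^2.
\end{equation}
It\^o's formula for $\norm{\nabla\ph}^2$ and \eqref{ito2} with $\zeta=1$ show that $E$ has diffusion $((g_k,\mu))_k$ and drift
\[
\LL E=-\norm{\nabla\mu}^2+(f,\mu)+\frac12\sum_k\Big(\norm{\nabla[g_k(\cdot,\ph)]}^2+\int_\Omega\psi_\delta''(\ph)g_k^2\dx\Big).
\]
The sum is at most $CE$ by \eqref{gradg} and \eqref{P3}. Testing \eqref{mudelta} with $-\Delta\ph$ gives
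\[
\norm{\Delta\ph}^2\le\norm{\nabla\mu}\norm{\nabla\ph}+\theta_c\norm{\nabla\ph}^2.
\]
We now insert \eqref{mudelta} into the terms containing $\mu$ and use \eqref{P3}:
\begin{align*}
(f,\mu)&\le C\big(1+\norm{\Delta\ph}+\norm\ph\big)\le\tfrac12\norm{\nabla\mu}^2+CE,\\
|(g_k,\mu)|&=\big|(\nabla[g_k(\cdot,\ph)],\nabla\ph)+(g_k,\xi-\theta_c\ph)\big|\le CL_kE.
\end{align*}
Thus $\LL E\le-\frac12\norm{\nabla\mu}^2+CE$, and the diffusion of $E$ has norm at most $CE$. The mean of $\mu$ has played no role.

\paragraph{Confinement of the mean.} Define
\[
X(t)=E(t)+\frac12\int_0^t\norm{\nabla\mu}^2\,\dd s+\frac1{1+\mph(t)}+\frac1{1-\mph(t)},
\]
and
\[
\tau_\delta=T\wedge\inf\{t:4\delta X(t)^3\ge1\}.
\]
We take $\delta$ so small that $4\delta X(0)^3<1$. On $[0,\tau_\delta]$ we have $|\mph|<1$, and \eqref{coercive} gives
\[
\norm{(|\ph|-1)_+}_{L^1}\le(4\delta X)^{1/2}\le X^{-1}\le1-|\mph|.
\]
Hence $m=1+\mph$ satisfies $\int_\Omega(1+\ph)_+\dx\le2m$, and \eqref{sign} yields
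\begin{equation}\label{mean}
\dd m=\ov f\dt+\sum_k\ov{g_k}\dW_k,\qquad\ov f\ge-2Lm,\qquad|\ov{g_k}|\le2L_km.
\end{equation}
It follows that
\begin{equation}\label{invmean}
\LL\frac1m=-\frac{\ov f}{m^2}+\frac1{m^3}\sum_k\ov{g_k}^{\,2}\le\frac Cm,
\end{equation}
and that the diffusion of $1/m$ has norm at most $C/m$. The same holds for $1-\mph$. Altogether, on $[0,\tau_\delta]$,
\[
\dd X=X\Big(h_0\dt+\sum_{k\ge1}h_k\dW_k\Big),\qquad h_0\le C,\qquad\sum_{k\ge1}h_k^2\le C.
\]
Therefore $X(t)\le X(0)\exp(Ct+M(t))$ on $[0,\tau_\delta]$, where $M$ is a continuous martingale with $M(0)=0$ and quadratic variation at most $Ct$. Doob's inequality gives
\begin{equation}\label{Xmom}
\EE\sup_{t\le\tau_\delta}X(t)^p\le C_{p,T}\quad\text{for all }p<\infty.
\end{equation}
In particular, $\PP(\tau_\delta<T)\to0$ as $\delta\to0$.

\subsection{Estimates for the mean value of the chemical potential}
We test \eqref{mudelta} with $\ph-\mph$. By \eqref{P4} and Poincar\'e's inequality, on $[0,\tau_\delta]$,
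\[
(1-|\mph|)\norm\xi_{L^1}\le\theta_\delta+(\xi,\ph-\mph)\le C\big(1+\norm{\nabla\mu}\norm{\nabla\ph}+\norm{\nabla\ph}^2\big).
\]
Since $\ov\mu=\ov\xi-\theta_c\mph$, we find $\norm\mu_{H^1}\le CX^2(1+\norm{\nabla\mu})$. Testing \eqref{mudelta} with $\xi$ gives $\norm\xi\le\norm\mu+\theta_c\norm\ph$. With elliptic regularity we conclude that
\begin{equation}\label{muest}
\int_0^{\tau_\delta}\norm\ph_{H^2}^2+\norm\mu_{H^1}^2+\norm\xi^2\dt\le C_T\sup_{t\le\tau_\delta}X(t)^5.
\end{equation}
By \eqref{Xmom}, all moments of the left-hand side are bounded uniformly in $\delta$.

\subsection{A stability estimate}
By a solution with parameter $\delta$ we mean an approximate solution if $\delta>0$, and a solution in the sense of Definition \ref{defn} if $\delta=0$.

\begin{prop}\label{prop:stab}
For $R\ge1$ and $T>0$ there are $\eps_R>0$ and $C_{R,T}$ with the following property. Let $(\ph,\mu,\xi)$ and $(\ph',\mu',\xi')$ be solutions with parameters $\delta,\delta'\in[0,\delta_0]$, and let $u=\ph-\ph'$. Let $\tau\le T$ be a stopping time such that
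\begin{equation}\label{stop}
\norm{\nabla\ph}\le R\ \text{ and }\ |\mph|\le1-\frac1R\ \text{ on }[0,\tau],\qquad\int_0^\tau\norm{\nabla\mu}^2\dt\le R.
\end{equation}
Then, for $0<\eps\le\eps_R$,
\[
\PP\Big(\sup_{t\le\tau}\norm u_{(H^1)^*}\ge\eps\Big)\le\frac{C_{R,T}}{\eps^2}\,\EE\Big[\norm{u(0)}_{(H^1)^*}^2+(\delta+\delta')\int_0^\tau1+\norm\xi^2+\norm{\xi'}^2\dt\Big].
\]
\end{prop}

\begin{proof}
Constants may depend on $R$, and all processes are considered on $[0,\tau]$.

\emph{Step 1: the weight.} Take $q$ and $c_R$ from Lemma \ref{lem:int}(ii) and put
\[
w=q(\ph)\big/\,\ov{q(\ph)}.
\]
Then $\ov w=1$, $0\le w\le1/c_R$ and $\norm{\nabla w}\le C$. By \eqref{ito2}, for $\zeta\in H^2_n$ the process $(q(\ph),\zeta)$ has diffusion $((q'(\ph)g_k,\zeta))_k$ and drift
\[
-\big(\nabla\mu,\nabla(q'(\ph)\zeta)\big)+\Big(q'(\ph)f+\frac12q''(\ph)\sum_kg_k^2,\ \zeta\Big).
\]
As $H^2\subset L^\infty$ and $\norm{\nabla\ph}\le R$, this drift is bounded in modulus by $C(1+\norm{\nabla\mu})\norm\zeta_{H^2}$. The choice $\zeta=1$ gives the differential of the denominator of $w$, which is at least $c_R$. It\^o's formula for a quotient now yields $\dd w=A\dt+\sum_kB_k\dW_k$, with
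\begin{equation}\label{dw}
\norm A_{(H^2_n)^*}\le C(1+\norm{\nabla\mu}),\qquad\norm{B_k}_{L^\infty}\le CL_k.
\end{equation}

\emph{Step 2: the corrected difference.} Let
\[
v=u-\ov u\,w,\qquad Z=\norm v_*^2+\ov u^{\,2}.
\]
Then $\ov v=0$. Since $w$ is bounded, $\norm u\le\norm v+C|\ov u|$, and $Z$ is comparable to $\norm u_{(H^1)^*}^2$. Put $F=f(\cdot,\ph)-f(\cdot,\ph')$ and $G_k=g_k(\cdot,\ph)-g_k(\cdot,\ph')$, so that $\norm F\le L\norm u$ and $\norm{G_k}\le L_k\norm u$. We have $\dd\ov u=\ov F\dt+\sum_k\ov{G_k}\dW_k$, and the product rule gives
\[
\dd v=\big(\Delta(\mu-\mu')+\tilde A\big)\dt+\sum_k\tilde B_k\dW_k,
\]
where
\[
\tilde A=F-\ov Fw-\ov uA-\sum_k\ov{G_k}B_k,\qquad\tilde B_k=G_k-\ov{G_k}w-\ov uB_k.
\]
By \eqref{dw}, $\norm{\tilde A}_{(H^2_n)^*}\le C(\norm u+|\ov u|\norm{\nabla\mu})$ and $\norm{\tilde B_k}\le CL_k\norm u$. From \eqref{ito1}, \eqref{basic} and Young's inequality we obtain
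\begin{equation}\label{LZ}
\LL Z\le-2(\mu-\mu',v)+C\norm v^2+C(1+\norm{\nabla\mu}^2)\,\ov u^{\,2}.
\end{equation}
Moreover,
\begin{equation}\label{muv}
\begin{aligned}
(\mu-\mu',v)&=\norm{\nabla v}^2+\ov u(\nabla w,\nabla v)-\theta_c(u,v)+(\xi-\xi',v)\\
&\ge\tfrac12\norm{\nabla v}^2-C\norm v^2-C\ov u^{\,2}+(\xi-\xi',v).
\end{aligned}
\end{equation}

\emph{Step 3: the singular term.} Let $\eps_R=c_R/(4R)$, and let $\tau'$ be the minimum of $\tau$ and the first time at which $\norm u_{(H^1)^*}\ge\eps$. For $t<\tau'$ we have $|\ov u|\le\eps_R$, and so $|\ov uw|\le\frac1{4R}$. Set $\tilde\ph=\ph-\ov uw$.

Where $w=0$ we have $\tilde\ph=\ph$, and we put $\tilde\xi=\xi$. Where $w>0$, both $\ph$ and $\tilde\ph$ lie in $\{|r|\le1-\frac1{4R}\}$. On this interval $\beta_\delta$ is single-valued and Lipschitz, uniformly in $\delta\in[0,\delta_0]$ by \eqref{P1}, and we put $\tilde\xi=\beta_\delta(\tilde\ph)$. Thus
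\[
\tilde\xi\in\beta_\delta(\tilde\ph),\qquad|\tilde\xi-\xi|\le C|\ov u|\quad\text{a.e.\ in }\Omega.
\]
Since $v=\tilde\ph-\ph'$, we can apply \eqref{P5}:
\[
(\xi-\xi',v)=(\xi-\tilde\xi,v)+(\tilde\xi-\xi',\tilde\ph-\ph')\ge-C|\ov u|\norm v-C\mathcal R,
\]
where $\mathcal R=(\delta+\delta')(1+\norm\xi^2+\norm{\xi'}^2)$.

\emph{Step 4: conclusion.} We combine the last inequality with \eqref{LZ} and \eqref{muv}, and absorb $\norm v^2$ by means of \eqref{basic}. This gives
\[
\LL Z\le C_1(1+\norm{\nabla\mu}^2)Z+C\mathcal R\quad\text{on }[0,\tau').
\]
Multiply $Z$ by $\exp(-C_1\int_0^t1+\norm{\nabla\mu}^2\,\dd s)$, which lies between $\exp(-C_1(T+R))$ and $1$. The product has drift at most $C\mathcal R$. Localising the stochastic integral and using Fatou's lemma, we get
\[
\EE Z(\tau')\le C_{R,T}\,\EE\Big[Z(0)+\int_0^\tau\mathcal R\dt\Big].
\]
On the event in the statement $Z(\tau')\ge\eps^2/C$, and Markov's inequality finishes the proof.
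\end{proof}

\subsection{Passing to the limit}
Let $X_\delta$ be the process of Section \ref{sec:unif}, and let $R>2\sup_\delta X_\delta(0)$. Let $\tau$ be the minimum of $\tau_\delta$, $\tau_{\delta'}$ and the first time at which $X_\delta\ge R/2$. Then \eqref{stop} holds for $\ph_\delta$. Proposition \ref{prop:stab}, \eqref{Xmom} and \eqref{muest} show that for every $\eps>0$,
\[
\limsup_{\delta,\delta'\to0}\PP\Big(\sup_{t\le T}\norm{\ph_\delta-\ph_{\delta'}}_{(H^1)^*}\ge\eps\Big)\le\limsup_{\delta,\delta'\to0}\PP(\tau<T)\le\frac CR,
\]
with $C$ independent of $R$. Hence $\ph_\delta$ converges in probability in $C([0,T];(H^1)^*)$ to an adapted process $\ph$. So does $\ph_\delta(\cdot\wedge\tau_\delta)$. By \eqref{Xmom} and Fatou's lemma, the two suprema in \eqref{moments} have all moments. The inequality $\norm z^2\le\norm z_{H^1}\norm z_{(H^1)^*}$ and Vitali's theorem then give
\[
\ph_\delta(\cdot\wedge\tau_\delta)\to\ph\quad\text{in }L^2(\PP;C([0,T];L^2)).
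\]

Let $\chi_\delta$ be the indicator function of $[0,\tau_\delta]$. By \eqref{muest}, a subsequence of $\chi_\delta(\ph_\delta,\mu_\delta,\xi_\delta)$ converges weakly to a triple $(\ph,\mu,\xi)$ in the space of square integrable, progressively measurable processes with values in $H^2_n\times H^1\times L^2$. Lower semicontinuity gives the rest of \eqref{moments}. Since $f$ and $(g_k)$ are Lipschitz, the source terms and the stochastic integrals in the equation stopped at $\tau_\delta$ converge strongly. The other terms are linear, and so we obtain (c) of Definition \ref{defn} and the equation in (b) on $[0,T]$.

It remains to identify $\xi$. For fixed real numbers $r,s$ with $s\in\beta(r)$, \eqref{P5} gives
\[
\chi_\delta(\xi_\delta-s)(\ph_\delta-r)\ge-\delta\chi_\delta(1+|s||\xi_\delta|).
\]
The left-hand side is the product of a weakly and a strongly convergent sequence in $L^2(\PP\otimes\dd t\otimes\dd x)$. Hence $(\xi-s)(\ph-r)\ge0$ almost everywhere. We let $(r,s)$ range over a countable dense subset of the graph of $\beta$, and maximal monotonicity yields $\xi\in\beta(\ph)$.

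\subsection{Uniqueness and the Markov property}
Let $(\ph,\mu,\xi)$ be any solution on $[0,T]$. As $|\ph|\le1$, \eqref{mean} holds at all times. Up to its first zero, $m=1+\mph$ therefore satisfies $m(t)\ge m(0)\exp(-Ct+M(t))$, where the martingale $M$ has quadratic variation at most $Ct$. So $m$ has no zero, and neither has $1-\mph$.

Let $\tau^R$ be the minimum of $T$ and the infimum of the times $t$ at which
\[
\norm{\nabla\ph(t)}>R,\quad\text{or}\quad|\mph(t)|>1-\frac1R,\quad\text{or}\quad\int_0^t\norm{\nabla\mu}^2\,\dd s>R.
\]
The paths of $\ph$ are bounded and weakly continuous in $H^1$. Thus, almost surely, $\tau^R=T$ for large $R$. Also \eqref{stop} holds for $\tau^R$ on the event in $\FF_0$ that it holds at time zero. We apply Proposition \ref{prop:stab} conditionally on this event, with $\delta=\delta'=0$, and let $R\to\infty$. For any sequence of solutions $\ph^n$, whose initial values are automatically bounded in $(H^1)^*$, we obtain
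\begin{equation}\label{cd}
\ph^n(0)\to\ph(0)\text{ in }(H^1)^*\quad\Longrightarrow\quad\ph^n\to\ph\text{ in }C([0,T];(H^1)^*),
\end{equation}
where both limits are in probability.

This proves continuous dependence and the uniqueness of $\ph$. By (c), $\ph$ determines $\nabla\mu$. For two solutions, $\mu-\mu'=\xi-\xi'$ is therefore constant in space. It vanishes on $\{|\ph|<1\}$, which has positive measure by \eqref{interface}. So $\mu$ and $\xi$ are unique as well, and the solutions for different $T$ combine to a global one.

Finally, fix $s\ge0$. By construction, the solution started at time $s$ from a deterministic point of $\KK$ is a function of the increments of the $W_k$ after $s$, and its law after the time shift does not depend on $s$. This gives the Markov identity for $\FF_s$-measurable data with finitely many values. We approximate $\ph(s)$ by such data and use \eqref{cd}, which gives the Markov property. The continuity assertion for the semigroup also follows from \eqref{cd}.\qed

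\section{Proof of Theorem \ref{thm:ext} -- Extinction}\label{sec:ext}
By the symmetry $\ph\mapsto-\ph$ it suffices to consider the phase $-1$. We write
\[
\rho=1+\ph\in[0,2],\qquad m=m_-=\ov\rho,\qquad D=\norm{\rho/m-1}_{L^1}\le2,
\]
and drop the index from $a_-$, $b_-$ and $\Lambda_-$. The quantity $D$ measures how far the rare species is from being evenly spread. Constants in this section and the next do not depend on $\ph_0$.

Suppose first that $\Lambda=+\infty$. Then $\ov f\ge c_0-Lm$ with $c_0=\ov{f(\cdot,-1)}>0$, and the identity in \eqref{invmean} gives
\[
\LL m^{-1}\le-c_0m^{-2}+Cm^{-1}\le-m^{-1}+C.
\]
Hence $\sup_t\EE[m(t)^{-1}]<\infty$, and $\PP(\Ev_-)=0$ by Fatou's lemma.

In the rest of this section $f(\cdot,-1)=0$. Then $|f|\le L\rho$ and $|g_k|\le L_k\rho$, and so
\begin{equation}\label{dm}
\dd m=m\Big(\alpha\dt+\sum_k\sigma_k\dW_k\Big),\qquad\alpha=\frac{\ov f}m,\qquad\sigma_k=\frac{\ov{g_k}}m,
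\end{equation}
with $|\alpha|\le L$ and $|\sigma_k|\le L_k$.

\subsection{The corrector}
Let $U=\frac12\norm\ph_*^2=\frac12\norm\rho_*^2$. For either potential and any $f$ satisfying \eqref{A2}, formula \eqref{ito1} shows that $U$ has diffusion $((g_k,\NN\ph))_k$ and drift
\begin{equation}\label{LU}
\LL U=-\norm{\nabla\ph}^2-(\xi,\ph-\mph)+\theta_c\norm{\ph-\mph}^2+(f,\NN\ph)+\frac12\sum_k\norm{g_k}_*^2.
\end{equation}

\begin{prop}\label{prop:corr}
The process $Y=m^{-4/3}U$ satisfies $0\le Y\le Cm^{1/3}$, its diffusion has norm at most $Cm^{1/3}$, and
\begin{equation}\label{LY}
\LL Y\le-\frac\theta4m^{-1/3}D^2+Cm^{1/3}.
\end{equation}
In particular, for every $K>0$ there is a constant $C_K$ such that
\begin{equation}\label{absorb}
\LL Y+K(D+m)\le C_Km^{1/3}.
\end{equation}
\end{prop}

\begin{proof}
If $|h|\le\rho$, then $\norm h_*\le C\norm\rho_{L^{6/5}}\le Cm^{5/6}$, by \eqref{basic} and $\rho\le2$. Consequently,
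\begin{equation}\label{small}
U+|(f,\NN\ph)|+\sum_k\norm{g_k}_*^2\le Cm^{5/3},\qquad|(g_k,\NN\ph)|\le CL_km^{5/3}.
\end{equation}
We have $\xi=\frac\theta2(\log\rho-\log(2-\rho))$, and $-\log(2-\rho)$ is increasing in $\rho$. Hence
\[
(\xi,\ph-\mph)\ge\frac\theta2J,\qquad J:=\int_\Omega(\rho-m)\log\frac\rho m\dx.
\]
The logarithmic mean $\ell(y,z)=(y-z)/\log(y/z)$, with $\ell(y,y)=y$, is increasing in each variable and is at most $(y+z)/2$. From the identity
\[
(\rho-m)^2=\ell(\rho,m)\,(\rho-m)\log\frac\rho m
\]
and the Cauchy--Schwarz inequality we deduce
\[
\norm{\rho-m}^2\le\ell(2,m)J,\qquad(mD)^2\le J\int_\Omega\ell(\rho,m)\dx\le mJ.
\]
Since $\ell(2,m)\to0$ as $m\to0$, there is $m_0>0$ such that $\theta_c\norm{\rho-m}^2\le\frac\theta4J$ when $m\le m_0$. When $m>m_0$, we simply use $\theta_c\norm{\rho-m}^2\le\theta_c\le Cm^{5/3}$. In both cases \eqref{LU} and \eqref{small} give
\[
\LL U\le-\frac\theta4mD^2+Cm^{5/3}.
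\]
By \eqref{dm}, the drift and the diffusion of $m^{-4/3}$ are bounded by $Cm^{-4/3}$. The product rule and \eqref{small} now yield \eqref{LY} and the bounds on $Y$ and its diffusion. Finally, \eqref{absorb} follows from $m\le2$ and
\[
KD\le\frac\theta4m^{-1/3}D^2+\frac{K^2}\theta m^{1/3}.\qedhere
\]
\end{proof}

\subsection{Lyapunov functions}
By \eqref{B1}, $|f(x,\ph)-\partial_rf(x,-1)\rho|\le L\rho^2$, and the same holds for $g_k$ with the constant $L_k$. Moreover,
\[
\frac1m\int_\Omega\rho^2\dx=m+\frac1m\norm{\rho-m}^2\le m+2D.
\]
It follows that
\begin{equation}\label{lin}
|\alpha-a|+|\sigma-b|_{\ell^2}\le C(D+m).
\end{equation}
We apply It\^o's formula to \eqref{dm}. As $\alpha$ and $\sigma$ are bounded,
\begin{equation}\label{Llog}
\big|\LL\log m-\Lambda\big|+\Big|\LL m^{1/4}-\frac14m^{1/4}\Big(\Lambda+\frac18|b|^2\Big)\Big|\le C(D+m).
\end{equation}
By \eqref{absorb}, the corrector absorbs the right-hand side. For either sign we obtain
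\begin{align}
\label{Ly1}\LL(Y\pm\log m)&\le\pm\Lambda+Cm^{1/3},\\
\label{Ly2}\LL\big(Y\pm\log m-m^{1/4}\big)&\le\pm\Lambda-\frac14m^{1/4}\Big(\Lambda+\frac18|b|^2\Big)+Cm^{1/3}.
\end{align}
All four processes have bounded diffusion.

\subsection{The three regimes}
\paragraph{Case 1 ($\Lambda>0$).} Let $Z=\exp(p(Y-\log m))$, so that $m^{-p}\le Z\le Cm^{-p}$. For small $p\in(0,\frac13]$, \eqref{Ly1} gives
\[
\LL Z\le pZ\big(-\Lambda+Cp+Cm^{1/3}\big)\le-\frac{p\Lambda}2Z+C.
\]
After localisation we get $\EE Z(t)\le Z(0)\exp(-p\Lambda t/2)+C$. This is the moment bound in (i), and Fatou's lemma gives $\PP(\Ev_-)=0$.

\paragraph{Case 2 ($\Lambda=0$ and $b\ne0$).} The process $Z=Y-\log m-m^{1/4}$ is bounded below. By \eqref{Ly2} there is $m_1>0$ such that $\LL Z\le0$ whenever $m\le m_1$. For an integer $n$, let $\tau_n=\inf\{t\ge n:m(t)\ge m_1\}$. Then $Z(t\wedge\tau_n)$, $t\ge n$, is a local supermartingale that is bounded below, and so it has a finite limit almost surely. On $\Ev_-$ we have $\tau_n=\infty$ for some $n$, and $Z(t)\to\infty$. Hence $\PP(\Ev_-)=0$.

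\paragraph{Case 3 ($\Lambda<0$).} Let $Z=\exp(p(Y+\log m))$, so that $m^p\le Z\le Cm^p$. By \eqref{Ly1} we can choose $p,c,m_1>0$ such that $\LL Z\le-cZ$ whenever $m\le m_1$. Let $\tau=\inf\{t\ge s:m(t)\ge m_1\}$. Then
\[
\exp\big(c(t\wedge\tau-s)\big)Z(t\wedge\tau),\qquad t\ge s,
\]
is a nonnegative supermartingale. It has a finite limit, and so $m\to0$ almost surely on $\{\tau=\infty\}$. Also $m_1^p\,\PP(\tau<\infty\mid\FF_s)\le Z(s)\le Cm(s)^p$. This proves \eqref{local}.

We turn to \eqref{gbm}. A martingale with bounded diffusion is almost surely $o(t)$. Hence \eqref{Ly1} shows that $\limsup_{t\to\infty}t^{-1}\log m(t)\le\Lambda<0$ almost surely on $\Ev_-$. On this event all positive powers of $m$ are therefore integrable over $(0,\infty)$. The martingale part $M^Y$ of $Y$ has quadratic variation at most $C\int_0^\infty m^{2/3}\dt$, and so it converges there. By \eqref{absorb} and $Y\ge0$,
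\[
\int_0^tD\,\dd s\le Y(0)+M^Y(t)+C\int_0^tm^{1/3}\,\dd s.
\]
Thus the bounded process $D+m$ is integrable over $(0,\infty)$, almost surely on $\Ev_-$. Now
\[
\log\frac{m(t)}{m(0)}-\Lambda t-\sum_kb_kW_k(t)=\int_0^t(\LL\log m-\Lambda)\,\dd s+\sum_k\int_0^t(\sigma_k-b_k)\dW_k.
\]
On $\Ev_-$ the first integral converges by \eqref{Llog}, and the martingale has finite quadratic variation by \eqref{lin}. This proves \eqref{gbm}.\qed

\section{Proof of Theorem \ref{thm:class} -- Fixation and coexistence}\label{sec:class}
Assumption \eqref{C1} is preserved when $\ph$ and all $W_k$ are replaced by their negatives, so we may again concentrate on the phase $-1$. Under \eqref{B1} it gives $|b_{\pm,1}|\ge2\gamma$, and hence $b_\pm\ne0$.

In \eqref{LU} we have $(\xi,\ph-\mph)\ge0$ by monotonicity. The last three terms are bounded, and so are $U$ and its diffusion. Therefore, for either potential,
\begin{equation}\label{gradavg}
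\EE\int_s^{s+T}\norm{\nabla\ph}^2\dt\le CT\quad\text{for }s\ge0,\ T\ge1.
\end{equation}
Together with \eqref{interface} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{avg}
\frac1T\int_s^{s+T}\EE\big[1-\mph^{\,2}\big]\dt\le C\Big(\frac1T\int_s^{s+T}\EE\,I(\ph)\dt\Big)^{1/2}.
\end{equation}
The constants in \eqref{gradavg} and \eqref{avg} depend on $f$ only through $\sup|f|$.

\subsection{Reaching a neighbourhood of a pure phase}
\begin{lem}\label{lem:reach}
Suppose that $f(\cdot,-1)=0$ and \eqref{C1} holds. For $\eps,\eta\in(0,1)$ there is $c_{\eps,\eta}>0$ with the following property. If $s\ge0$, and $G\in\FF_s$ has positive probability and is contained in $\{\mph(s)\le1-\eta\}$, then there is $t\ge s$ such that
\[
\PP\big(m_-(t)<\eps\mid G\big)\ge c_{\eps,\eta}.
\]
\end{lem}

\begin{proof}
We have $f\le L(1-|r|)\le L(1-r^2)$. With $\kappa=(L+1)/\gamma$ it follows that
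\[
f-\kappa g_1\le-(1-r^2).
\]
Let $T\ge1$, and let $\QQ$ be the probability measure with density
\[
\exp\big(-\kappa(W_1(s+T)-W_1(s))-\tfrac12\kappa^2T\big)
\]
with respect to $\PP(\cdot\mid G)$. By Girsanov's theorem, under $\QQ$ the process $\ph$ satisfies \eqref{SCH1} on $[s,s+T]$ with new Brownian motions and with the source $f-\kappa g_1$. So $\mph$ is a $\QQ$-supermartingale with drift at most $-I(\ph)$. Hence
\[
\EE_\QQ\int_s^{s+T}I(\ph)\dt\le2,\qquad\EE_\QQ[1-\mph(t)]\ge\eta\quad\text{for }t\in[s,s+T].
\]
The proof of \eqref{avg} applies under $\QQ$. It yields $t\in[s,s+T]$ such that $\EE_\QQ[1-\mph(t)^2]\le CT^{-1/2}$. Since
\[
1-\mph\le2\cdot\mathbf 1_{\{m_-<\eps\}}+\eps^{-1}(1-\mph^{\,2}),
\]
we can choose $T=T(\eps,\eta)$ so that $\QQ(m_-(t)<\eps)\ge\eta/4$. The density has second moment $\exp(\kappa^2T)$. By the Cauchy--Schwarz inequality, the claim holds with $c_{\eps,\eta}=(\eta/4)^2\exp(-\kappa^2T)$.
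\end{proof}

\subsection{Fixation}
If $\Lambda_-\ge0$, then $\PP(\Ev_-)=0$ by Theorem \ref{thm:ext}. Let $\Lambda_-<0$. Choose $\eps$ so that $C\eps^p\le\frac12$, with the constants of \eqref{local}. Lemma \ref{lem:reach} and \eqref{local} at time $t$ give $\PP(\Ev_-\mid G)\ge\frac12c_{\eps,\eta}$ for every $G$ as in the lemma. Hence, for all $s\ge0$ and $\eta\in(0,1)$,
\[
\PP(\Ev_-\mid\FF_s)\ge\tfrac12c_{\eps,\eta}\quad\text{almost surely on }\{\mph(s)\le1-\eta\}.
\]
Taking $s=0$ shows that $\PP(\Ev_-)>0$. By L\'evy's zero--one law, the left-hand side tends to zero almost surely outside $\Ev_-$, as $s\to\infty$ through the rationals. Outside $\Ev_-$ we therefore have, for each rational $\eta$, that $\mph(s)>1-\eta$ for all large rational $s$. By continuity $\mph(s)\to1$, which proves (i).

For (iii), let $f=0$, with either potential. Then $\mph$ is a martingale with values in $[-1,1]$, and it converges almost surely to some $\mph_\infty$. By \eqref{C1},
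\[
\gamma^2\,\EE\int_0^\infty I(\ph)^2\dt\le\EE\int_0^\infty\sum_k\ov{g_k}^{\,2}\dt\le1.
\]
So the right-hand side of \eqref{avg} tends to zero as $T\to\infty$, and $\EE[1-\mph_\infty^{\,2}]=0$. Thus $\mph_\infty=\pm1$ almost surely, and $\EE\,\mph_\infty=\ov{\ph_0}$ determines the two probabilities.

\subsection{Invariant measures}
Suppose that $\Lambda_->0$ and $\Lambda_+>0$. The sets $\{z\in\KK:\norm{\nabla z}\le R,\ |\ov z|\le1-\frac1R\}$ are compact in $\KK$. By \eqref{gradavg} and Theorem \ref{thm:ext}(i), the averages of the laws of $\ph(t)$ over $[0,T]$, $T\ge1$, are tight on $\KK$. The transition semigroup preserves bounded continuous functions. By the Krylov--Bogoliubov argument, every limit point as $T\to\infty$ is invariant.

Conversely, suppose that $\Lambda_-\le0$ and that $\nu$ is an invariant probability measure on $\KK$. In the notation of Section \ref{sec:ext}, let
\[
Z=-Y-\log m+m^{1/4}.
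\]
This is a Borel function of the state $\ph$, and $Z+\log m$ is bounded. Since $\Lambda\le0$ and $b\ne0$, \eqref{Ly2} provides $c,z_0>0$ such that
\[
\LL Z\ge-\Lambda\big(1-\tfrac14m^{1/4}\big)+\tfrac1{32}|b|^2m^{1/4}-Cm^{1/3}\ge cm^{1/4}\quad\text{whenever }Z>z_0.
\]
Take a convex $h\in C^2(\R)$ with $h=0$ on $(-\infty,z_0]$ and $0<h'\le1$ on $(z_0,\infty)$. The function $\Theta=ch'(Z)m^{1/4}$ of the state takes values in $[0,2c]$. It\^o's formula gives
\[
\int_0^t\Theta\,\dd s\le h(Z(t))+|M(t)|,\qquad\EE M(t)^2\le Ct,
\]
where $M$ is the martingale part of $h(Z)$. We divide by $t$, take expectations and integrate over $\ph_0$ with respect to $\nu$. By invariance,
\[
\int_\KK\Theta\,\dd\nu\le\int_\KK\min\big(2c,\,h(Z)/t\big)\,\dd\nu+Ct^{-1/2}\to0\quad\text{as }t\to\infty.
\]
Hence $\Theta=0$ almost everywhere with respect to $\nu$, and so $\nu(m<\eps)=0$ for some $\eps\in(0,1)$. By invariance and continuity of paths, for $\nu$-almost every $\ph_0$ the solution almost surely satisfies $m(t)\ge\eps$ for all $t$. This contradicts Lemma \ref{lem:reach} with $s=0$, and (ii) is proved.\qed

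\section{Proofs of the preliminary lemmas}\label{sec:aux}
\subsection{Proof of Lemma \ref{lem:ito}}
Let $P_n$ be the projection onto the first $n$ Neumann eigenfunctions. The $P_n$ are uniformly bounded and converge strongly to the identity on $H^2_n$, $H^1$, $L^2$ and their duals. The process $z_n=P_nz$ is a finite-dimensional It\^o process. Hence both formulae hold with $z_n$, $P_nA$ and $P_nB_k$ in place of $z$, $A$ and $B_k$.

For \eqref{ito1}, note that $\inn{P_nA}{\NN z_n}=\inn A{\NN z_n}$, and that $\NN z_n(t)\to\NN z(t)$ in $H^2_n$, boundedly in $t$. So the drift converges in $L^1(0,T)$ almost surely.

For \eqref{ito2}, the map $y\mapsto\Phi'(y)\zeta$ is continuous on $H^1$ and has linear growth, because $d\le3$. Therefore $\Phi'(z_n)\zeta\to\Phi'(z)\zeta$ in $L^2(0,T;H^1)$. Moreover, $\Phi''(z_n)\to\Phi''(z)$ boundedly and in measure, and $\sum_k(P_nB_k)^2\to\sum_kB_k^2$ in $L^1(\Omega\times(0,T))$. Again the drift converges in $L^1(0,T)$ almost surely.

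In both cases the diffusions converge in $L^2(0,T;\ell^2)$ almost surely, by dominated convergence. So the stochastic integrals converge in probability, uniformly in time.\qed

\subsection{Proof of Lemma \ref{lem:int}}
(i) Let $h(r)=r-r^3/3$. Since $h'(r)\ge1-|r|$ on $[-1,1]$, we have $(r-s)^2\le4|h(r)-h(s)|$ there. By Poincar\'e's inequality in $L^1$,
\[
\norm{z-\ov z}^2=\frac12\int_\Omega\int_\Omega(z(x)-z(y))^2\dx\,\dd y\le C\norm{\nabla h(z)}_{L^1}\le CI(z)^{1/2}\norm{\nabla z}.
\]
The claim follows from $1-\ov z^{\,2}=I(z)+\norm{z-\ov z}^2$ and $I(z)\le1$.

(ii) The admissible $z$ form a compact subset of $L^2$, on which $z\mapsto\ov{q(z)}$ is continuous. It suffices to exclude that $q(z)=0$ a.e. In that case a primitive $Q$ of $q$ satisfies $\nabla Q(z)=0$, and so $Q(z)$ is constant. As $Q$ takes different values on the two components of $\{q=0\}$, the function $z$ lies a.e.\ in one of them. Then $|\ov z|\ge1-\frac1{2R}$, a contradiction.\qed

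\footnotesize
\begin{thebibliography}{99}
\bibitem{BM} \v L.~Ba\v nas and S.~Metzger, Numerical approximation of the stochastic Cahn--Hilliard equation with singular potential, arXiv:2606.07164.
\bibitem{Ber} F.~Bertacco, Stochastic Allen--Cahn equation with logarithmic potential, \emph{Nonlinear Anal.} 202 (2021).
\bibitem{BP} G.~Blankenship and G.C.~Papanicolaou, Stability and control of stochastic systems with wide-band noise disturbances I, \emph{SIAM J. Appl. Math.} 34 (1978).
\bibitem{BE} J.F.~Blowey and C.M.~Elliott, The Cahn--Hilliard gradient theory for phase separation with non-smooth free energy. Part I: Mathematical analysis, \emph{European J. Appl. Math.} 2 (1991).
\bibitem{BNM} Z.~Brze\'zniak, A.~Ndongmo Ngana and T.~Tachim Medjo, On a stochastic Cahn--Hilliard--Brinkman model, arXiv:2601.06698.
\bibitem{DD} G.~Da Prato and A.~Debussche, Stochastic Cahn--Hilliard equation, \emph{Nonlinear Anal.} 26 (1996).
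\bibitem{DG} A.~Debussche and L.~Gouden\`ege, Stochastic Cahn--Hilliard equation with double singular nonlinearities and two reflections, \emph{SIAM J. Math. Anal.} 43 (2011).
\bibitem{DZ} A.~Debussche and L.~Zambotti, Conservative stochastic Cahn--Hilliard equation with reflection, \emph{Ann. Probab.} 35 (2007).
\bibitem{DGS} A.~Di Primio, M.~Grasselli and L.~Scarpa, Stochastic Cahn--Hilliard and conserved Allen--Cahn equations with logarithmic potential and conservative noise, arXiv:2309.04261.
\bibitem{EL} M.~Ebenbeck and K.F.~Lam, Weak and stationary solutions to a Cahn--Hilliard--Brinkman model with singular potentials and source terms, arXiv:1909.02289.
\bibitem{EM} N.~Elezovi\'c and A.~Mikeli\'c, On the stochastic Cahn--Hilliard equation, \emph{Nonlinear Anal.} 16 (1991).
\bibitem{ERSS} S.N.~Evans, P.L.~Ralph, S.J.~Schreiber and A.~Sen, Stochastic population growth in spatially heterogeneous environments, \emph{J. Math. Biol.} 66 (2013).
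\bibitem{GLS} H.~Garcke, K.F.~Lam and V.~Styles, Cahn--Hilliard inpainting with the double obstacle potential, \emph{SIAM J. Imaging Sci.} 11 (2018).
\bibitem{GSS} M.~Grasselli, L.~Scarpa and A.~Signori, Cahn--Hilliard equations with singular potential, reaction term and pure phase initial datum, arXiv:2404.12113.
\bibitem{HN} A.~Hening and D.H.~Nguyen, Coexistence and extinction for stochastic Kolmogorov systems, \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem{LR} W.~Liu and M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.
\bibitem{ORS} C.~Orrieri, E.~Rocca and L.~Scarpa, Optimal control of stochastic phase-field models related to tumor growth, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020).
\bibitem{S18} L.~Scarpa, On the stochastic Cahn--Hilliard equation with a singular double-well potential, \emph{Nonlinear Anal.} 171 (2018).
\bibitem{S21} L.~Scarpa, The stochastic Cahn--Hilliard equation with degenerate mobility and logarithmic potential, \emph{Nonlinearity} 34 (2021).
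\bibitem{SBA} S.J.~Schreiber, M.~Bena\"im and K.A.S.~Atchad\'e, Persistence in fluctuating environments, \emph{J. Math. Biol.} 62 (2011).
\end{thebibliography}

\end{document}
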